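\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{paralist,url,anysize}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\height}{\operatorname{height}}
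\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\reg}{\operatorname{reg}}

\begin{document}

\title{On the failure of polynomial diameter bounds\\ for Cohen--Macaulay algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dual graph of an equidimensional projective scheme records which irreducible components meet in codimension one. For a Cohen--Macaulay ideal of height $c$ generated by quadrics, B\'ezout's theorem bounds the diameter of this graph by $2^c$, and Benedetti and Varbaro conjectured the bound $c$. We prove two lower bounds, over any algebraically closed field and for some constant $\gamma>0$:
\begin{compactenum}[(1)]
\item For all large $c$, some Cohen--Macaulay ideal of height $c$ generated by quadrics has a dual graph of diameter at least $2^{\gamma c^{1/10}}$.\\
(So no polynomial or quasi-polynomial form of the conjecture holds.)
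\item For all large $n$, some arithmetically Cohen--Macaulay arrangement of lines in $\PP^n$ of regularity at most $n$ has a dual graph of diameter at least $2^{\gamma n^{1/4}}$.\\
(So the Kalai--Kleitman bound does not extend from coordinate arrangements to subspace arrangements.)
\end{compactenum}
The first proof includes a method for enlarging certain curves to quadratic, arithmetically Cohen--Macaulay ones, at a polynomial cost in the number of variables.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $\KK$, and let $I$ be a homogeneous ideal of a polynomial ring $S$ over $\KK$, with all minimal primes of height $c$. The \textbf{dual graph} $G(I)$ has these primes as vertices, two of them being adjacent when their sum has height $c+1$. The subject starts from the following result.

\begin{theorem}[Hartshorne \cite{Ha}]
The graph $G(I)$ is connected whenever $S/I$ is Cohen--Macaulay.
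\end{theorem}

Benedetti and Varbaro \cite{BV} asked for quantitative forms of this theorem, and in particular for the following one.

\begin{problem}\label{prob:main}
If $S/I$ is Cohen--Macaulay, how large can $\diam G(I)$ be, in terms of the height of $I$ and the degrees of its generators?
\end{problem}

For Stanley--Reisner ideals of polytopes this is the Hirsch problem. Santos \cite{Santos} showed that there the diameter can exceed the height, and a superpolynomial lower bound has recently been reported by OpenAI (see \cite[Section 1]{CW}). Still, monomial ideals obey two strong upper bounds.

\begin{theorem}[Kalai--Kleitman \cite{KK}, cf.\ \cite{Santos13}]\label{thm:KK}
If $I$ is a squarefree monomial ideal in $n$ variables and $S/I$ is Cohen--Macaulay, then $\diam G(I)\le n^{1+\log_2 n}$.
\end{theorem}

\begin{theorem}[Adiprasito--Benedetti \cite{AB}]\label{thm:AB}
If $I$ is generated by quadratic monomials and $S/I$ is Cohen--Macaulay, then $\diam G(I)\le \height I$.
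\end{theorem}

Refinements can be found in \cite{Holmes} and \cite{BM}. The question behind \cite{BV} is whether such bounds belong to commutative algebra, or only to combinatorics.

\begin{conjecture}[{Benedetti--Varbaro \cite[Conjecture 1.6]{BV}}]\label{con:BV}
Theorem \ref{thm:AB} holds for all ideals generated by quadrics.
\end{conjecture}

The conjecture is true in height $2$ \cite{BV}. Di Marca and Varbaro \cite{DV} proved it for radical Gorenstein ideals of height at most $4$, among other classes. For arbitrary height $c$, counting components gives $\diam G(I)<2^c$ \cite[Lemma 2.6]{BV}. Our first result says that this trivial bound is correct up to replacing $c$ by a power of $c$.

\begin{mthm}[Theorem \ref{thm:quadrics}]\label{mthm:1}
There is a constant $\gamma>0$ such that, for all large $c$, there exists an ideal $I$ of height $c$, generated by quadrics, with $S/I$ Cohen--Macaulay of dimension two and
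\[\diam G(I)\ \ge\ 2^{\gamma c^{1/10}}.\]
\end{mthm}

Some comments on the statement:
\begin{compactenum}[(1)]
\item It disproves Conjecture \ref{con:BV}, together with every weakening in which the height is replaced by a polynomial or quasi-polynomial function of the number of variables. In particular, the bound derived conditionally in \cite[Proposition 2.11]{BV} for ideals generated in degree at most $k$ fails for each $k\ge2$.
\item Cohen--Macaulay curves with long dual graphs were known. By Benedetti, Bolognese and Varbaro \cite{BBV}, every connected graph occurs, and \cite[Section 5.2]{BV} gives complete intersections in $\PP^3$ of unbounded diameter. Those constructions allow the codimension, respectively the degrees of the equations, to be large. Here both are small.
\item Our ideals are not radical, and we do not claim that $1/10$ is the optimal exponent.
\end{compactenum}

\medskip
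Among radical ideals, \cite{BV} singles out \textbf{subspace arrangements} as the natural generalization of simplicial complexes. A coordinate arrangement in $\PP^n$ has Castelnuovo--Mumford regularity at most $n$. One may therefore hope that Theorem \ref{thm:KK} holds for all Cohen--Macaulay arrangements with this property. It does not.

\begin{mthm}[Theorem \ref{thm:lines}]\label{mthm:2}
There is a constant $\gamma>0$ such that, for all large $n$, there exists an arrangement of lines in $\PP^n$ whose radical ideal $I$ has $S/I$ Cohen--Macaulay, $\reg(S/I)\le n$, and
\[\diam G(I)\ \ge\ 2^{\gamma n^{1/4}}.\]
\end{mthm}

For Main Theorem \ref{mthm:1} we iterate a rational map $k$ times. This gives a surface, described by polynomially many quadrics, with a chain of $2^k+1$ curves in a hyperplane section. We thicken that section until forms of low degree are determined by their restrictions to a few finite subschemes, all disjoint from the chain. The failure of the Cohen--Macaulay property can then be repaired by attaching new components at those subschemes only, so that no shortcut is created.

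The use of repeated folding to describe exponentially many faces with few equations is borrowed from Ben-Tal and Nemirovski \cite{BN}. Rational maps that act on valuations as a tent map are familiar in non-archimedean dynamics \cite{FR}.

Section \ref{sec:background} collects the tools. Sections \ref{sec:quadrics} and \ref{sec:lines} prove the two main theorems and are independent of each other. Section \ref{sec:final} discusses what remains open.

\section{Background}\label{sec:background}

\subsection{Commutative algebra: Sections and Segre products}

Unless stated otherwise, algebras are standard graded over $\KK$, with irrelevant ideal $\mm$. An algebra is \emph{quadratic} if it is defined by forms of degree at most two. For a finitely generated graded module $N$ put $\Gamma_*(N)=\bigoplus_a H^0(\widetilde N(a))$, so that
\begin{equation}\label{eq:serre}
0\to H^0_\mm(N)\to N\to \Gamma_*(N)\to H^1_\mm(N)\to 0
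\end{equation}
is exact. The Segre product is $N\#N'=\bigoplus_a N_a\otimes N'_a$. We use two standard facts (for Segre products see \cite{GW}).

\begin{compactenum}[(S1)]
\item The Segre ring of $\PP^{n_1}\times\dots\times\PP^{n_t}$ is quadratic and Cohen--Macaulay, of regularity $\sum n_i-\max n_i$. It is therefore free over each linear Noether normalization, with a basis in degrees at most this number.
\item If a standard bigraded algebra $E$ has relations of bidegree $\le(2,2)$, then its \emph{diagonal} $\bigoplus_a E_{(a,a)}$ is quadratic. The diagonal of an ideal generated in bidegree $\le (d,d)$ is generated in degree $\le d$.
\end{compactenum}

\smallskip
Let $C$ be a multigraded quotient of the coordinate ring of a product of projective spaces, defining a subscheme $V$. For $r\ge0$, call $C$ \emph{$r$-stable} if for all $\mathbf a\ge(r,\dots,r)$ the map $C_{\mathbf a}\to H^0(\O_V(\mathbf a))$ is bijective and $\O_V(\mathbf a)$ has no higher cohomology. By the K\"unneth formula, this property is preserved when we multiply $V$ by a projective space.

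\begin{lemma}\label{lem:stable}
Let $C$ be $r$-stable and let $t>\dim V$. Let $F_t\to\dots\to F_1\to F_0=C$ be a complex of finite free multigraded $C$-modules generated in degrees $\le(d,\dots,d)$, whose sheafification is exact at $F_1,\dots,F_{t-1}$. Then the cokernel of $F_1\to C$ is $(r+d)$-stable.
\end{lemma}

\begin{proof}
Split the complex of sheaves into exact sequences $0\to\cK_i\to\widetilde F_i\to\cK_{i-1}\to0$ for $0\le i\le t$, where $\cK_{-1}$ is the sheaf of the cokernel. Let $\mathbf a\ge(r+d,\dots,r+d)$. For $j\ge1$ and $i\le1$ we get $H^j(\cK_i(\mathbf a))=H^{j+t-i}(\cK_t(\mathbf a))=0$. In particular $(F_1)_{\mathbf a}\to C_{\mathbf a}\to H^0(\cK_{-1}(\mathbf a))\to0$ is exact.
\end{proof}

\subsection{Reduction to few variables}

The Segre ring $\Sigma_k$ of $(\PP^s)^k$ has $(s+1)^k$ generators, which is too many for us. View the $i$-th factor as the space of binary forms $v_i$ of degree $s$. Let $V_i$ be the span of the coefficients of $v_i$, and let $W_i$ be the span of the coefficients of $\prod_{j\ne i}v_j$. The linear system $W_i$ has no base points.

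\begin{lemma}\label{lem:compress}
There are a quadratic algebra $\cA$ with at most $k(s+1)(sk+1)^2$ generators and a graded homomorphism $\cA\to\Sigma_k$ that is bijective in degrees $\ge(s+1)k$. The image of $\cA_1$ contains $V_iW_i$ for every $i$.
\end{lemma}

\begin{proof}
Let $\cP_i$ be the polynomial ring on the coefficients of a binary form of degree $si$. Multiplication of forms gives Noether normalizations $\cP_{i+j}\subset\cP_i\#\cP_j$ and $\cP_i\subset\Sigma_i$. Define
\[\cA^{(1)}=\cP_1\#\cP_{k-1},\qquad
\cA^{(i+1)}=\cA^{(i)}\otimes_{\cP_i\#\cP_{k-i}}(\cP_i\#\cP_1\#\cP_{k-i-1}),\]
where $\cP_{i+1}\#\cP_{k-i-1}$ acts on $\cA^{(i+1)}$ through the last tensor factor. These algebras are quadratic, and there are natural maps $\cA^{(i)}\to\Sigma_i\#\cP_{k-i}$. We show by induction that the $i$-th map is bijective in degrees $\ge(s+1)i$. Then $\cA=\cA^{(k)}$ has all the required properties.

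Put $\cP'=\cP_{k-i}$ and $G=\cP_i\#\cP'$. By (S1), $\cP_1\#\cP_{k-i-1}$ is a sum of modules $\cP'(-j)$ with $0\le j\le s$. So the $(i+1)$-st map is a direct sum of compositions
\begin{equation}\label{eq:two}
\cA^{(i)}\otimes_G N_j\ \longrightarrow\ (\Sigma_i\#\cP')\otimes_G N_j\ \longrightarrow\ \Sigma_i\#\cP'(-j),
\end{equation}
where $N_j=\cP_i\#\cP'(-j)=\nn^j\#\cP'(-j)$ and $\nn$ is the irrelevant ideal of $\cP_i$. The linear presentation $\cP_i(-j-1)\otimes U_1\to\cP_i(-j)\otimes U_0\to\nn^j\to0$ yields a presentation
\[G(-j-1)\otimes U_1\otimes\cP'_1\to G(-j)\otimes U_0\to N_j\to0.\]
Hence the first map in \eqref{eq:two} is bijective in degrees $\ge(s+1)i+j+1$. The same presentation identifies the middle term with $(\Sigma_i\otimes_{\cP_i}\nn^j)\#\cP'(-j)$. Since $\Sigma_i$ is free over $\cP_i$ with a basis in degrees $\le si$, the second map is bijective in degrees $\ge si+j$.
\end{proof}

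\subsection{Linear algebra: A Lefschetz property and a determinant}

In characteristic zero the squares of the variables would do in the next lemma. To cover all characteristics we use a tower of free extensions, in the spirit of \cite{HW}.

\begin{lemma}\label{lem:lefschetz}
Let $M\ge 1$ and $m+1\ge4M$. There is an Artinian complete intersection of quadrics $\Lambda=\KK[\eta_0,\dots,\eta_m]/(Q_0,\dots,Q_m)$ such that every linear form, outside a closed set of codimension $\ge2$, acts injectively on $\Lambda_a$ for all $a<M$.
\end{lemma}

\begin{proof}
We first build, for each $\mu$, a complete intersection $\Lambda'$ of $\mu$ quadrics in $\mu$ variables and a linear form $\ell$, such that $\Lambda'$ is a direct sum of modules $\KK[\ell]/(\ell^j)(-i)$ with $2i+j-1=\mu$. Start with $\KK$, and pass from $\Lambda'$ to $\Lambda'[\eta]/(\eta^2-\ell\eta)$. Each summand becomes a shift of $\KK[\ell,\eta]/(\eta^2-\ell\eta,\ell^j)$.

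Embed $\KK[\ell,\eta]/(\eta^2-\ell\eta)$ in $\KK[\ell]\times\KK[\ell]$ by $\eta=(0,\ell)$. Choose $\tau\in\KK^*$ with $\tau^j\ne1$ for all $j$ that occur, and put $\ell^+=(\ell,\tau\ell)$. The element $v=(\ell,\tau^{1-j}\ell)$ is linearly independent of $\ell^+$, and $(\ell^+)^{j-1}v=\ell^j$. So modulo $\ell^j$ we get the direct sum of the cyclic $\KK[\ell^+]$-modules generated by $1$ and $v$, of lengths $j+1$ and $j-1$. This completes the induction. Note that $\ell$ is injective on $\Lambda'$ in degrees $<\mu/2$.

Now let $\Lambda=\Lambda'\otimes\Lambda''$ be a product of two such algebras, each with at least $2M$ variables, and with linear forms $\ell',\ell''$. Every nonzero combination of $\ell'$ and $\ell''$ is injective in degrees $<M$: if $\ell'$ occurs in it, look at the component of highest degree in $\Lambda'$, and symmetrically for $\ell''$. So the closed set of bad forms misses a line of $\PP^m$, and has codimension at least two.
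\end{proof}

The following is a form of the folding lemma for continued fractions \cite{PS}.

\begin{lemma}\label{lem:matrix}
If $m+2\ge 2$ is a power of two, there is a square matrix $\Theta$ of size $m+1$, with entries linear in $w,u,v$, such that $\det\Theta=w^{m+1}$ and $\Theta$ has rank $\ge m$ at every point of $\PP^2$.
\end{lemma}

\begin{proof}
Take a tridiagonal matrix with $w$ on the diagonal, $u$ above it, and $\pm v$ below it. It has $u^m$ and $\pm v^m$ among its minors. Choose the signs recursively, starting from the empty sequence and replacing $\sigma$ by $(\sigma,+,-,\sigma\text{ reversed})$. Let $\delta$ be the old determinant, and $\delta'$ the minor without the last row and column. Expanding along the middle row, the new determinant is $w\delta^2-uv\,\delta'\delta+uv\,\delta\delta'=w\delta^2$.
\end{proof}

\section{Quadratic algebras and long paths}\label{sec:quadrics}

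\subsection{Repairing the Cohen--Macaulay property}

The next theorem turns a quadratic algebra, possibly of depth zero, into a Cohen--Macaulay one. It also controls where the new components are attached.

\begin{theorem}\label{thm:repair}
Let $S'$ be a quadratic Cohen--Macaulay algebra with $n$ generators, and let $B$ be a two-dimensional quotient of $S'$ by quadrics. Let $J_1,\dots,J_r\subset S'$ be ideals generated by linear forms, such that $S'/J_j$ is Cohen--Macaulay of dimension $\dim S'-1$ and $\dim B/J_jB\le1$. Assume that, for some $M\ge1$,
\begin{compactenum}[\rm (i)]
\item $H^0_\mm(B)$, $H^1_\mm(B)$ and all $H^0_\mm(B/J_jB)$ vanish in degrees $\ge M$;
\item $\bigcap_j J_jB$ vanishes in degree $M$.
\end{compactenum}
Then there is a two-dimensional quadratic Cohen--Macaulay algebra $R$, with at most
\[(M+1)(n+Mn^2)+M^2+r\]
generators, such that $\Proj R$ is the union of a copy $Y$ of $\Proj B$ and a closed subset that meets $Y$ only in $\bigcup_j\Proj(B/J_jB)$.
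\end{theorem}

\begin{proof}
Factor out of $S'$ a sequence of $\dim S'-2$ general quadrics from the ideal of $B$. This sequence is regular on $S'$ and on each $S'/J_j$. We get a two-dimensional quadratic Cohen--Macaulay algebra $D$, with each $D/J_jD$ Cohen--Macaulay of dimension one. Write $B=D/(g_1,\dots,g_p)$ with $g_l\in D_2$ and $p\le n^2$.

\smallskip
\emph{Step 1: Removing $H^0_\mm$.} For $A\subset[M]=\{1,\dots,M\}$, put
\[D_A=D[\,u_{il}: i\notin A,\ l\le p\,]\Big/\Big(u_{il}u_{i'l}\ \ (i\ne i'),\quad g_l-\sum_{i\notin A}u_{il}^2\Big).\]
Then $D_{[M]}=B$. If $A\ne[M]$, the ring $\KK[u_i:i\notin A]/(u_iu_{i'}:i\ne i')$ is finite and torsion-free, hence free, over $\KK[\sum u_i^2]$. So in this case $D_A$ is a finite free $D$-module.

Consider the bigraded algebra
\[E=D_\emptyset[y_0,\dots,y_M]/(y_i^2-y_0y_i,\ y_iu_{il}\ :\ i\in[M],\ l\le p)\ =\ \bigoplus_{A\subset[M]}y_A\,D_A[y_0],\]
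where $y_A=\prod_{i\in A}y_i$, and the second degree is the degree in $y$. Its diagonal $Q$ is quadratic by (S2), and has at most $(M+1)(n+Mp)$ generators. Sending $x\in D_1$ to $xy_0$ makes $Q$ a finite $D$-module, and as such
\[Q=\bigoplus_A\,(D_A)_{\ge|A|}.\]
Only the summand $B_{\ge M}$ could contribute to $H^0_\mm(Q)$. So $H^0_\mm(Q)=0$ by (i).

The scheme $\Proj Q$ maps to the $2^M$ points of $\PP^M$ with $y_0=1$ and $y_i\in\{0,1\}$. Its fiber over $(1,\dots,1)$ is an open and closed copy $Y$ of $\Proj B$.

\smallskip
\emph{Step 2: Attaching cones.} Choose general $\ell_1,\dots,\ell_M\in D_1$. The diagonals of $E/J_jE$ and of $E/(y_i,\ell_\nu)$, for $j\le r$ and $i,\nu\in[M]$, are
\[C_j=\bigoplus_A(D_A/J_jD_A)_{\ge|A|},\qquad C_{i\nu}=\bigoplus_{A\not\ni i}(D_A/\ell_\nu D_A)_{\ge|A|}.\]
Let $C$ range over these $r+M^2$ quotients of $Q$. Each has dimension one and $H^0_\mm(C)=0$, by freeness for $A\ne[M]$ and by (i) for $A=[M]$. Each kernel $\mathfrak k_C\subset Q$ is generated by linear forms, by (S2). Hence
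\[R=Q[z_C]\big/\big(z_C\,\mathfrak k_C,\ \ z_Cz_{C'}\ (C\ne C')\big)=Q\oplus\bigoplus_C z_C\,C[z_C]\]
is quadratic of dimension two, with the stated number of generators. Geometrically, we have attached to $\Proj Q$ a cone over each $\Proj C$. The scheme $\Proj C_{i\nu}$ misses $Y$, and $\Proj C_j$ meets $Y$ in $\Proj(B/J_jB)$. This proves the claim on $\Proj R$.

\smallskip
\emph{Step 3: $R$ is Cohen--Macaulay.} Each $C[z_C]$ has depth two. So the exact sequence
\[0\to R\to Q\oplus\bigoplus C[z_C]\to\bigoplus C\to0\]
gives $H^0_\mm(R)=0$ and $H^1_\mm(R)=\ker\big(H^1_\mm(Q)\to\bigoplus H^1_\mm(C)\big)$. Take $\sigma=(\sigma_A)\in\Gamma_*(Q)_a$ whose image in each $\Gamma_*(C)$ lies in $C$. By \eqref{eq:serre}, we must show that $\sigma\in Q$. If $|A|\le a$, then $\sigma_A\in(D_A)_a$, because either $D_A$ is Cohen--Macaulay or (i) applies. It remains to prove that $\sigma_A=0$ when $|A|>a$.

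Suppose $A\ne[M]$, and pick $i\notin A$. Here $\sigma_A\in D_A$. The conditions given by $C_{i1},\dots,C_{iM}$ say that $\sigma_A$ is divisible by each $\ell_\nu$. Any two of these forms are a regular sequence on $D_A$, so $\sigma_A$ is divisible by their product. Since $a<M$, it is zero.

Suppose $A=[M]$. Then $\sigma_A\in\Gamma_*(B)$ maps to zero in every $\Gamma_*(B/J_jB)$. Let $\ell$ be a linear form that is a nonzerodivisor on $\Gamma_*(B)$. By (i), $\ell^{M-a}\sigma_A$ lies in $B_M$ and belongs to every $J_jB$. By (ii) it is zero, and so is $\sigma_A$.
\end{proof}

\subsection{A surface with a long chain of curves}

A \emph{chain} is a sequence of distinct irreducible curves $E_0,\dots,E_N$ such that $E_i$ meets $E_j$ exactly when $|i-j|\le1$. We write line bundles additively.

\begin{proposition}\label{prop:surface}
There are integers $s,\kappa$ such that for every $k\ge2$ there is an integral Cohen--Macaulay surface $T\subset\PP^1\times(\PP^s)^k$ with the following properties. Here $L=\O_T(1,1,\dots,1)$ and $F=\O_T(1,0,\dots,0)$.
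\begin{compactenum}[\rm (a)]
\item $T$ is defined by a $\kappa k$-stable ring $C$ whose relations have total degree $\le2$.
\item Let $V$ be $T$, or its fiber $T_\xi$ over a general point $\xi\in\PP^1$. Then $H^i(V,-bL)=0$ for $b>0$ and $i<\dim V$.
\item $H^0(T,aL-rF)=0$ for $a\ge0$ and $r>\kappa a$.
\item There is a nonzero $w\in H^0(T,L)$, a product of one coordinate from each factor, whose zero locus contains a chain $E_0,\dots,E_{2^k}$ lying over one point of $\PP^1$. No component of the zero locus outside the chain meets $E_1\cup\dots\cup E_{2^k}$.
\end{compactenum}
\end{proposition}

\begin{proof}
\emph{Step 1: One fold.} Let $q,\alpha$ be affine coordinates on $\PP^1\times\PP^1$, and let $P$ be the blow-up at $q=\alpha=0$. The fiber of $P$ over $q=0$ consists of a curve $D_0$ with coordinate $\alpha$ and a curve $D_1$ with coordinate $\beta=q/\alpha$. They meet at the point $o$ where $\alpha=\beta=0$. Consider the rational self-map
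\[\phi(q,\alpha)=(q,\alpha'),\qquad \alpha'=\frac{\alpha^4+q^2}{\alpha^2+q^2\alpha}=\frac{\alpha^2+\beta^2}{1+q\beta}\]
of $P$, which has degree $4$. With $\zeta=\alpha/\beta$ and $\beta'=q/\alpha'$ we have
\begin{equation}\label{eq:phi}
\frac1{\alpha'}=\frac{\alpha^{-2}+q^2\alpha^{-3}}{1+q^2\alpha^{-4}}=\frac{\beta^{-2}+q\beta^{-1}}{1+q^2\beta^{-4}},\qquad
\beta'=(1+q\beta)\frac{\zeta}{1+\zeta^2}.
\end{equation}

Let $Z$ be the normalization of the closure of the graph of $\phi$, with projections $\pi,f\colon Z\to P$. Thus $\pi$ is birational and $f=\phi\circ\pi$. The map $\phi$ is nonconstant on every component of every fiber of $q$. Indeed, for finite $q$ it is a monic quartic divided by a monic quadratic; for $q=\infty$ it is $1/\alpha$; and on $D_1$ it is $\beta^2$. No curve is contracted by both $\pi$ and $f$, so $f$ is finite. Since $Z$ is Cohen--Macaulay and $P$ is smooth, $f$ is also flat.

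By \eqref{eq:phi}, near $q=0$ the map $\phi$ becomes a finite morphism after blowing up $o$. So $Z$ agrees there with this blow-up. Its fiber is a chain $\widetilde D_0,E,\widetilde D_1$, where $E$ has coordinate $\zeta$. Let $o_j=\widetilde D_j\cap E$. Again by \eqref{eq:phi},
\begin{equation}\label{eq:fold}
f(\widetilde D_0)=f(\widetilde D_1)=D_0,\qquad f(E)=D_1,\qquad f^{-1}(o)=\{o_0,o_1\}.
\end{equation}

\smallskip
\emph{Step 2: Iterating.} Form the fiber product
\[T_i=\{(z_1,\dots,z_i)\in Z^i\ :\ f(z_j)=\pi(z_{j+1})\text{ for } j<i\},\]
and put $T=T_k$. The map $f(z_i)\colon T_i\to P$ is a composition of base changes of $f$, so it is finite and flat. Hence $T_i$ is a Cohen--Macaulay surface, flat over the $q$-line. Its generic fiber is the projective line with coordinate $\alpha=\alpha(\pi(z_1))$. So $T_i$ is integral.

Let $\pi_i=\pi(z_1)\colon T_i\to P$. We claim that the fiber of $T_i$ over $q=0$ is, as a set, a chain $E_0,\dots,E_N$ with $N=2^i$. We also claim that $\pi_i$ maps $E_0$ and $E_N$ bijectively onto $D_0$ and $D_1$, and that $\pi_i^{-1}(o)$ is the union of the other curves. This holds for $i=1$. Write $T_{i+1}=Z\times_PT_i$ using $f$ and $\pi_i$. By \eqref{eq:fold}, its fiber is the chain
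\begin{gather*}
\widetilde D_0\times_PE_0,\quad o_0\times E_1,\ \dots,\ o_0\times E_{N-1},\quad E\times_PE_N,\\
o_1\times E_{N-1},\ \dots,\ o_1\times E_1,\quad \widetilde D_1\times_PE_0 .
\end{gather*}
It has $2N+1$ members, and the claims follow.

We also have $R\pi_*\O_Z=\O_P$. Indeed $Z$ is normal, so by the Leray spectral sequence $R^1\pi_*\O_Z$ embeds in the corresponding sheaf for a resolution of $Z$, which vanishes because $P$ is smooth. Flat base change along $f$ and induction give $R\pi_{i*}\O_{T_i}=\O_P$. Hence $H^1(T,\O_T)=0$.

\smallskip
\emph{Step 3: Coordinates.} Write $q=q_1/q_0$ and $\Phi=q^*\O(1)$. Fix a very ample bundle $H$ on $Z$, and a basis $h=(h_1,\dots,h_\nu)$ of its sections. Put $H_i=z_i^*H$. On the generic fiber of $T_2$, the bundle $H_2-4H_1$ is trivial. Sections over the generic fiber extend after twisting by a multiple of $\Phi$. So we can fix an integer $e\ge1$, independent of $k$, such that:
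\begin{compactitem}
\item on $T_2$, the bundles $H_2-4H_1+e\Phi$ and $4H_1-H_2+e\Phi$ have sections $g$ and $g'$ with no zeros on the generic fiber;
\item on $Z$, the bundle $H+e\Phi$ has a section $w_1$ whose only zero on the generic fiber is $\alpha=\infty$;
\item the fibers of $\alpha\colon Z\to\PP^1$ have $H$-degree at most $e$.
\end{compactitem}
Set $n_1=e$ and $n_{i+1}=4n_i+e$. Define sections $w_i$ of $L_i=H_i+n_i\Phi$ by $w_{i+1}=w_i^4\,g(z_i,z_{i+1})$. We get morphisms
\[x_i=[\,h(z_i)q_0^{n_i}:h(z_i)q_1^{n_i}:w_i\,]\colon\ T_i\to\PP^{2\nu},\qquad x_i^*\O(1)=L_i.\]

\smallskip
\emph{Step 4: Equations.} The point of this step is that $x_i$ and $x_{i+1}$ are related by equations that do not depend on $i$. Let
\[U=\big\{[\,h(z)p_0:h(z)p_1:w\,]\ :\ z\in Z,\ \ (p_0q_0(z),\,p_1q_1(z))\ne(0,0)\big\}\subset\PP^{2\nu}.\]
This is an open subset of the cone $\overline U$ over $Z\times\PP^1$, and it is a line bundle over an open subset of $Z\times\PP^1$. So $U$ is flat over $P$ through $f(z)$. Every $x_i$ maps into $U$, and $x_1$ is a closed embedding. On $\Omega=U\times_PZ$, formed using $f(z)$ and $\pi$, define $\Psi\colon\Omega\to U$ by
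\[\big([\,h(z)p_0:h(z)p_1:w\,],\,z'\big)\ \mapsto\ [\,h(z')p_0^4q_0^e:h(z')p_1^4q_1^e:w^4g(z,z')\,].\]
Then $x_{i+1}=\Psi(x_i,z_{i+1})$. The scheme $\Omega$ is proper over $U$, and $z'$ is recovered from $\Psi$ by a morphism. So the projection and $\Psi$ embed $\Omega$ as a closed subscheme of $U\times\PP^{2\nu}$. Let $\overline\Omega\subset\overline U\times\overline U$ be its closure.

Let $C^{(i)}$ be the multigraded ring defined by the ideal of $x_1(Z)$ in the variables $x_1$, and by the ideal of $\overline\Omega$ in each pair of variables $(x_j,x_{j+1})$ with $j<i$. Since $T_i\times_U\Omega=T_{i+1}$, induction shows that $C^{(i)}$ defines $T_i\subset(\PP^{2\nu})^i$.

Fix a free resolution of the bihomogeneous coordinate ring of $\overline\Omega$ over that of $\overline U\times\PP^{2\nu}$, truncated at step $2\nu+3$. Pull it back to $C^{(i)}[x_{i+1}]$. The resulting complex of sheaves is still exact at the intermediate terms, because
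\[\mathcal{T}or^U_j(\O_{T_i},\O_\Omega)=\mathcal{T}or^P_j(\O_{T_i},\O_Z)=0\quad\text{for } j>0.\]
The first equality holds as $U$ is flat over $P$, and the second as $T_i$ is. By Lemma \ref{lem:stable}, each step raises the stability index by a constant.

Finally, adjoin the factor $\PP^1$ with coordinates $[p_0:p_1]=[q_0^{n_k}:q_1^{n_k}]$, using the bilinear equations of the graph of $U\to\PP^1$ in the variables $(x_k,p)$. This graph is flat over $U$, so Lemma \ref{lem:stable} applies once more. We obtain an $O(k)$-stable ring defining $T$.

Let $d$ bound the degrees of its relations; $d$ does not depend on $k$. Re-embed each $\PP^{2\nu}$ in a space $\PP^s$ by the $d$-th Veronese map. The corresponding subring $C$ is defined by the Veronese quadrics and by linear and bilinear forms. This proves (a), with $F=n_k\Phi$ and $L=F+d\sum_iL_i$.

\smallskip
\emph{Step 5: The other properties.} Let $T'\in|L|$ be general, hence integral. For $b\ge0$ the restriction $H^0(T,-bL)\to H^0(T',-bL)$ is onto, so $H^1(T,-(b+1)L)$ embeds in $H^1(T,-bL)$. As $H^1(T,\O_T)=0$, we get (b) for $T$. The sheaf $\O_{T_\xi}$ is filtered by structure sheaves of general fibers of $q$, which are projective lines. This gives (b) for $T_\xi$.

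For (c), let $\Delta\subset T$ be the closure of the point $\alpha=\alpha_0\in\KK$ of the generic fiber. Then $\Phi\cdot\Delta=1$ and $H_1\cdot\Delta\le e$. The section $g'$ shows that $H_{i+1}\cdot\Delta\le4H_i\cdot\Delta+e$. So $H_i\cdot\Delta\le n_i$, and
\[L\cdot\Delta\ \le\ n_k+2d\sum_i n_i\ \le\ 4d\,n_k\ =\ 4d\,F\cdot\Delta .\]
The union of the curves $\Delta$ is dense in $T$, so (c) holds once $\kappa\ge4d$.

For (d), take $w=p_1w_1^d\cdots w_k^d$ and the chain of Step 2. The factor $p_1$ vanishes on the chain. Any other component of the zero locus either lies in another fiber of $q$, or is the closure of the point $\alpha=\infty$ of the generic fiber. The image of the latter under $\pi_k$ misses $D_1$, whereas $\pi_k(E_j)\subset D_1$ for $j\ge1$.
\end{proof}

\subsection{Thickening the chain}

\begin{theorem}\label{thm:quadrics}
For every $k\ge2$ there is a two-dimensional quadratic Cohen--Macaulay algebra with $O(k^{10})$ generators whose dual graph has diameter at least $2^k$.
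\end{theorem}

\begin{proof}
Take $T$, $C$ and $w$ from Proposition \ref{prop:surface}, and $\cA$ from Lemma \ref{lem:compress}. Identify each $\PP^s$ with binary forms so that the coordinate occurring in $w$ is the leading coefficient. Then $w$ comes from a linear form of $\KK[p_0,p_1]\#\cA$. Put $a_0=\max\{\kappa k+1,(s+1)k+2\}$.

\smallskip
\emph{Step 1: A small quadratic algebra for $T$.} Multiplying by monomials, we may assume that each relation $\rho$ of $C$ has degree two in $p_0,p_1$ and has coefficients in $V_iV_j$, for some $i,j$ (possibly equal). This does not change $C$ in degrees $\ge(2,\dots,2)$. The space $\rho\,W_iW_j$ lifts to quadrics of $\KK[p_0,p_1]\#\cA$. Let $A$ be the quotient by all these quadrics.

Let $\mathbf b\ge(sk,\dots,sk)$. Multiplying $W_i$ by the forms of multidegree $\mathbf b$ gives all forms of multidegree $\mathbf b+\deg W_i$. Indeed, the corresponding twist of the Koszul complex of $W_i$ is exact, and its terms are sums of line bundles of nonnegative multidegree, which have no higher cohomology. With Lemma \ref{lem:compress}, this shows that $A_a=C_{(a,\dots,a)}$ for $a\ge a_0$.

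For general $\xi\in\KK$, let $A^\xi$ be the quotient of $A$ by the linear forms $(p_1-\xi p_0)\cA_1$. Apply (a) in the degrees $(a,\dots,a)$ and $(a-1,a,\dots,a)$. For $a\ge a_0$ and $i>0$, we get
\begin{equation}\label{eq:A}
A_a=H^0(T,aL),\quad A^\xi_a=H^0(T_\xi,aL),\quad H^i(T,aL)=H^i(T_\xi,aL)=0.
\end{equation}

\smallskip
\emph{Step 2: The curve.} Put $M=a_0+6$. Choose $m$ with $4M\le m+1\le8M$ and $m+2$ a power of two. Take $\Lambda$ and $Q_0,\dots,Q_m$ from Lemma \ref{lem:lefschetz}. Choose $u,v\in A_1$ such that $w,u,v$ have no common zero on $T$, and let $\Theta$ be the matrix of Lemma \ref{lem:matrix}.

At each point $x\in T$ with $w(x)=0$, the rows of $\Theta(x)$ satisfy one linear relation, unique up to scalars. We view it as a form $\ell_x\in\Lambda_1$. These forms sweep out at most a curve in $\PP^m$. Multiplying $\Theta$ on the left by a general constant matrix, we may assume that every $\ell_x$ is injective on $\Lambda$ in degrees $<M$.

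Let $\lambda=(\lambda_0,\dots,\lambda_m)$ be a column of new variables, and define
\[B=(A\#\KK[\lambda])\big/\big(Q_0(\Theta\lambda),\dots,Q_m(\Theta\lambda)\big).\]
Then $Y=\Proj B\subset T\times\PP^m$ is, as a set, given by $\Theta\lambda=0$. By Lemma \ref{lem:matrix} it projects homeomorphically onto the curve $\{w=0\}\subset T$.

We will apply Theorem \ref{thm:repair} with $S'=\KK[p_0,p_1]\#\operatorname{Sym}(\cA_1)\#\KK[\lambda]$. Put $r=\kappa(m+1)M+1$, pick general $\xi_1,\dots,\xi_r\in\KK$, and let $J_j\subset S'$ be generated by the linear forms divisible by $p_1-\xi_jp_0$. By (S1), $S'$ is quadratic, and $S'$ and $S'/J_j$ are Cohen--Macaulay of the right dimensions. The scheme $\Proj(B/J_jB)=Y\cap(T_{\xi_j}\times\PP^m)$ is finite. It remains to check (i) and (ii).

\smallskip
\emph{Step 3: Condition (i).} Let $V$ be $T$ or $T_{\xi_j}$, and write $\O(b)$ for the $b$-th power of $L\boxtimes\O(1)$ on $V\times\PP^m$. This scheme is Cohen--Macaulay, and our $m+1$ quadrics cut it in codimension $m+1$. So their Koszul complex of sheaves is a resolution. We claim that
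\[H^i(\O(a-2t))=0\qquad\text{if } a\ge M,\quad 1\le i<m+\dim V,\quad t\le i+1.\]
With $b=a-2t$, this group is
\[H^i(V,bL)\otimes H^0(\O_{\PP^m}(b))\ \oplus\ H^{i-m}(V,bL)\otimes H^m(\O_{\PP^m}(b)).\]
The first summand requires $i\le2$. Then $b\ge a_0$, and it vanishes by \eqref{eq:A}. The second requires $b<0$, and then it vanishes by (b).

In particular, $H^{t-1}(\O(a-2t))=0$ for $2\le t\le m+1$. So in degrees $a\ge M$, a section that vanishes on $Y\cap(V\times\PP^m)$ is a combination of the quadrics. By \eqref{eq:A}, this gives the vanishing of $H^0_\mm(B)_a$ and $H^0_\mm(B/J_jB)_a$. For $V=T$ we also have $H^t(\O(a-2t))=0$ for $1\le t\le m+1$. So every section of $\O_Y(a)$ extends to $T\times\PP^m$, and $H^1_\mm(B)_a=0$.

\smallskip
\emph{Step 4: Condition (ii).} Let $\cF$ be the cokernel of the map
\[\O_T(-2L)^{m+1}\otimes\KK[\lambda]_{M-2}\ \longrightarrow\ \O_T\otimes\KK[\lambda]_M\]
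given by the $Q_i(\Theta\lambda)$. Its fiber at $x\in T$ is the degree $M$ part of $\KK[\lambda]/(Q_i(\Theta(x)\lambda))$. If $w(x)\ne0$, this ring is isomorphic to $\Lambda$. If $w(x)=0$, it is a polynomial ring in one variable over $\Lambda/\ell_x\Lambda$, and the fiber has dimension
\[\sum_{a\le M}(\dim\Lambda_a-\dim\Lambda_{a-1})=\dim\Lambda_M.\]
As $T$ is integral, $\cF$ is locally free.

The substitution $\lambda\mapsto\operatorname{adj}(\Theta)\,\eta$ sends $Q_i(\Theta\lambda)$ to $(\det\Theta)^2Q_i(\eta)$. So it defines a map $\cF\to\O_T(mML)\otimes\Lambda_M$. This map is an isomorphism where $w\ne0$, and therefore it is injective. We obtain maps
\[B_M\ \longrightarrow\ H^0(T,\cF(ML))\ \hookrightarrow\ H^0(T,(m+1)ML)\otimes\Lambda_M.\]
The first one is injective too: an element of its kernel vanishes on $Y$, so it is zero by Step 3. An element of $(J_jB)_M$ is sent to a tuple of sections vanishing on $T_{\xi_j}$. By (c), no nonzero section of $(m+1)ML$ vanishes on all $r$ of these fibers. This proves (ii).

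\smallskip
\emph{Step 5: Conclusion.} Let $R$ be the algebra given by Theorem \ref{thm:repair}. We have $M,m=O(k)$ and $r=O(k^2)$, and $S'$ has $2(m+1)\dim\cA_1=O(k^4)$ generators. So $R$ has $O(k^{10})$ generators.

The curves of $Y$ lying over $E_0,\dots,E_{2^k}$ form a chain of components of $\Proj R$. They miss the fibers over the $\xi_j$, and hence all the new components. By (d), each of them except the first meets only its neighbors in the chain. So the two ends of the chain are at distance $2^k$ in the dual graph.
\end{proof}

Main Theorem \ref{mthm:1} follows by taking $k$ to be a small constant times $c^{1/10}$. To make the height exactly $c$, tensor with copies of $\KK[x]/(x^2)$. Each copy raises the height by one and preserves the dual graph.

\section{Arrangements of lines of small regularity}\label{sec:lines}

Here we double the length of an arrangement by taking many copies of it and joining them with a cone at one end. The copies are indexed by general points, so that forms of low degree cannot tell the two new ends apart. This allows the next doubling to be done with few new variables. Multiplying the ideal of the cone by a form, as we do below, is modeled on basic double links in liaison theory \cite{Mi}.

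Recall that for a finite set of points $W$, the regularity of its coordinate ring $\KK[W]$ is the first degree in which the Hilbert function equals $|W|$.

\begin{theorem}\label{thm:lines}
For every $k\ge1$ there is an arrangement of lines whose reduced coordinate ring is Cohen--Macaulay, has $O(k^4)$ generators and regularity $O(k^4)$, and whose dual graph has diameter at least $2^k$.
\end{theorem}

\begin{proof}
Put $b=2k$ and $d_i=5k^2(k-i)$. For $i=0,\dots,k$ we construct an arrangement of lines $X$ with Cohen--Macaulay coordinate ring $R$, finite subsets $W,W'\subset X$, and a subspace $\theta\subset R_1$, such that:
\begin{compactenum}[(1)]
\item every connected union of lines of $X$ meeting both $W$ and $W'$ has at least $2^{i+1}-1$ lines;
\item no nonzero form of $R$ of degree $\le d_i$ vanishes on $W$, and none vanishes on $W'$;
\item $\dim\theta\le2+i(b+1)$, and $R$ is generated over $\KK[\theta]$ in degrees $\le ib$;
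\item $\reg R$, $\reg\KK[W]+1$ and $\reg\KK[W']+1$ are at most $(i+1)(d_0+1)$.
\end{compactenum}
Each step will add at most $b\dim\theta+1=O(k^3)$ generators, so the case $i=k$ gives the theorem. For $i=0$, take one line, two disjoint sets of $d_0+1$ points, and $\theta=R_1$. Now assume the data given for some $i<k$, and write $d=d_{i+1}$.

\smallskip
\emph{The copies.} Choose two general sets $\Xi_1,\Xi_2\subset\KK^b$ of $\binom{d+b}{b}$ points each, and let $\Xi$ be their union. No nonzero polynomial of degree $\le d$ vanishes on $\Xi_1$, or on $\Xi_2$. On the other hand,
\[\binom{d+3k^2+b}{b}\Big/\binom{d+b}{b}=\prod_{j=1}^b\Big(1+\frac{3k^2}{d+j}\Big)\ \ge\ 1+\frac{6k^3}{d+b}\ \ge\ 2 .\]
So every function on $\Xi$ is a polynomial of degree $\le d+3k^2$ in the coordinates $t_1,\dots,t_b$.

Give the ring of functions $\KK^\Xi$ degree zero. Let $B\subset R\otimes\KK^\Xi$ be the algebra generated by $R_1$ and $\theta t_1,\dots,\theta t_b$. For $a\ge d_i$ we have $R_a=\theta^{a-ib}R_{ib}$ by (3), and $a-ib\ge d+3k^2$. Therefore
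\begin{equation}\label{eq:full}
B_a=R_a\otimes\KK^\Xi\qquad\text{for } a\ge d_i.
\end{equation}
Thus $\Proj B=X\times\Xi$. Let $J\subset R$ be the ideal of $W$; it has depth two. By (2) and \eqref{eq:full}, the module $\jj=J\otimes\KK^\Xi$ is contained in $B$. So it is the ideal of $W\times\Xi$ in $B$.

\smallskip
\emph{The cone.} Choose general $\ell_0,\dots,\ell_d\in R_1$, put $g=\prod_\nu(z-\ell_\nu)$, and define
\[R^+=B[z]\big/g\,\jj[z].\]
Since $g$ is monic, $g\,\jj[z]=(g)\cap\jj[z]$. The ideal $\jj[z]$ is radical. So is $(g)$, because $B$ is reduced and $g$ has distinct roots at each generic point. Hence $R^+$ is the reduced coordinate ring of an arrangement of lines $X^+$. It consists of the cone over $W\times\Xi$ and, for each point of $\Xi$, of the $d+1$ linear copies of $X$ given by $z=\ell_\nu$. In the exact sequence
\begin{equation}\label{eq:bdl}
0\to\jj[z]/g\,\jj[z]\to R^+\to(B/\jj)[z]\to0,
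\end{equation}
the first term is $\bigoplus_{\nu=0}^d\jj(-\nu)$ as an $R$-module. Both outer terms have depth two, so $R^+$ is Cohen--Macaulay.

Let $W^+$ and $W'^+$ be the sets of points of the copies that lie over $W'\times\Xi_1$ and over $W'\times\Xi_2$, respectively. We check the four properties.

\smallskip
(1) Copies over different points of $\Xi$ are disjoint, and they meet the cone only over $W$. So a path of lines from $W^+$ to $W'^+$ uses a line of the cone. Its part before the first such line projects to a connected union of lines of $X$ that meets $W'$ and $W$. The same holds for its part after the last such line. The path thus has at least $2(2^{i+1}-1)+1$ lines.

(2) Suppose that a form $\sum_j f_jz^j$ of degree $a\le d$ vanishes on $W^+$. Over each point of $W'\times\Xi_1$ lie $d+1$ points of $W^+$, so each $f_j$ vanishes on $W'\times\Xi_1$. But $f_j$ is a polynomial of degree $\le d$ in $t$ with coefficients in $R_{a-j}$. By the choice of $\Xi_1$ these coefficients vanish on $W'$, and by (2) they are zero. The same argument applies to $W'^+$.

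(3) The subalgebra $G\subset B$ generated by $\theta,\theta t_1,\dots,\theta t_b$ is a quotient of the Segre ring of $\PP^{\dim\theta-1}\times\PP^b$. By (S1), it is generated in degrees $\le b$ over a subalgebra generated by $\dim\theta+b$ linear forms. Moreover $B=G\cdot R_{\le ib}$. Let $\theta^+$ be spanned by those forms and $z$.

(4) Let $\mu=(i+1)(d_0+1)$. Then $\reg J\le\mu$. By \eqref{eq:full}, the coordinate rings of $W\times\Xi$ and $W'\times\Xi$ have regularity at most $\mu-1$. So \eqref{eq:bdl} gives $\reg R^+\le\mu+d$. Interpolation in $z$ shows that $\KK[W^+]$ and $\KK[W'^+]$ have regularity at most $\mu-1+d$.
\end{proof}

Main Theorem \ref{mthm:2} follows by taking $k$ to be a small constant times $n^{1/4}$, and embedding the arrangement linearly in $\PP^n$.

\section{Cautionary remarks and open problems}\label{sec:final}

\begin{remark}
Adjoining a free variable preserves the height, the degrees of the generators, the regularity, the Cohen--Macaulay property and the dual graph. So both constructions give examples in every Krull dimension $\ge2$. In dimension one the dual graph is always complete.
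\end{remark}

\begin{remark}
The two theorems do not combine. The algebras of Section \ref{sec:quadrics} are quadratic but not reduced. The arrangements of Section \ref{sec:lines} are reduced, but the degrees of their equations grow with $k$. Making them quadratic by a Veronese embedding, as in \cite[Section 2.4]{BV}, costs exponentially many variables.
\end{remark}

We therefore leave two questions open.

\begin{problem}
Is $\diam G(I)$ at most quasi-polynomial in $\height I$, when $I$ is a \emph{radical} ideal generated by quadrics and $S/I$ is Cohen--Macaulay?
\end{problem}

\begin{problem}
Can the lower bound of Main Theorem \ref{mthm:1} be raised to $2^{\gamma c}$?
\end{problem}

\end{document}
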